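\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{The Hersch--Protter inequality for high powers of the Laplacian on convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the growth, as $s\to\infty$, of the Dirichlet eigenvalues of $(-\Delta)^s$ on an arbitrary bounded convex set. To leading order it depends only on the inradius. We prove that every such set satisfies the sharp Hersch--Protter inequality for all large $s$, and that slabs are asymptotically optimal, uniformly in the set and in the dimension. The main tool is a Dirichlet problem for an anisotropic half Laplacian on a ball in frequency space. The same method gives the sharp asymptotic constant in the uncertainty principle for functions supported in a convex set. We do not decide whether slabs are exactly optimal among all convex sets for a fixed $s>1$.
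\end{abstract}

\section{Introduction}

A convex membrane can have a low fundamental tone only if it contains a large disc. The sharp form of this principle is due to Hersch \cite{He} in the plane and to Protter \cite{Pr} in higher dimensions. Here we study it for polyharmonic operators and, more generally, for higher-order fractional Laplacians. For $N\in\N$, $s>0$, and an open set $\Omega\subset\R^N$, let
\[
\lambda_s(\Omega):=\inf\Big\{\int_{\R^N}|\xi|^{2s}|\widehat u(\xi)|^2\,d\xi\;:\;u\in C_c^\infty(\Omega),\ \|u\|_2=1\Big\}.
\]
If $\Omega$ is bounded and $s\in\N$, this is the first eigenvalue of $(-\Delta)^s$ with clamped boundary conditions. Let $r_\Omega$ be the \emph{inradius} of $\Omega$, the supremum of the radii of the balls contained in $\Omega$, and let $I:=(-1,1)$. The \emph{Hersch--Protter inequality} of order $s$ for a convex set $\Omega$ is
\begin{equation}\label{HP}
\lambda_s(\Omega)\ \geq\ \lambda_s(I)\,r_\Omega^{-2s}.
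\end{equation}
Equality holds for slabs. For $s\in(0,1)$, inequality \eqref{HP} was proved by Ba\~nuelos, Lata{\l}a, and M\'endez-Hern\'andez \cite{BLM} in the plane and by M\'endez-Hern\'andez \cite{MH} in all dimensions. All these proofs use the maximum principle or the positivity of the heat kernel, and both fail for $s>1$.

The problem is to find what remains of \eqref{HP} for higher orders. For the interval, B\"ottcher and Widom \cite{BW} showed that, along integers $s\to\infty$,
\begin{equation}\label{interval}
\lambda_s(I)\sim\sqrt{8\pi s}\,\Big(\frac{2s}{e}\Big)^{2s}.
\end{equation}
The published lower bounds for convex sets that we know of miss this value by a factor exponential in $s$. Owen's Hardy--Rellich inequality \cite{Ow} gives, for $s\in\N$,
\[
r_\Omega^{2s}\lambda_s(\Omega)\geq \frac{\Gamma(s+\frac12)^2}{\pi}\sim 2\Big(\frac se\Big)^{2s},
\]
with a loss of more than $4^s$. Enclosing $\Omega$ in a slab replaces $r_\Omega$ with half of the width. This loses $(3/2)^{2s}$ for an equilateral triangle, and more for simplices of higher dimension. Buoso and Freitas \cite{BF} found the first two terms in the expansion of $\lambda_s^{1/(2s)}$ for balls, and deduced the order of growth of the eigenvalues of general domains. To our knowledge, the leading coefficient was not known even for a triangle.

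\medskip

Our first result removes the exponential loss and identifies the best constant asymptotically. Let
\[
\Theta_s:=\inf\Big\{\frac{r_\Omega^{2s}\,\lambda_s(\Omega)}{\lambda_s(I)}\;:\;N\in\N,\ \Omega\subset\R^N\text{ open and convex},\ 0<r_\Omega<\infty\Big\}\ \leq\ 1 .
\]

\begin{thm}[Asymptotically sharp constant]\label{thm:uniform}
We have
\[
\inf_{s>0}\Theta_s>0\qquad\text{and}\qquad\lim_{s\to\infty}\Theta_s=1 .
\]
Moreover, \eqref{interval} holds along real $s\to\infty$.
\end{thm}

For a fixed set more can be said, and the answer depends on how a largest inscribed ball touches the boundary.

\begin{defi}
A \emph{balanced system} is a finite family of unit vectors $\nu_j\in\R^N$ and numbers $a_j>0$ such that
\[
\sum_j a_j=1\qquad\text{and}\qquad\sum_j a_j\nu_j=0 .
\]
The \emph{contact dimension} $d(\Omega)$ of a bounded open convex set $\Omega$ is the largest dimension of the span of a balanced system for which there is a ball $B_{r_\Omega}(x_0)\subset\Omega$ with $x_0+r_\Omega\nu_j\in\partial\Omega$ for all $j$.
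\end{defi}

We always have $1\leq d(\Omega)\leq N$, see Lemma \ref{lem:geo}. Simplices and cubes have $d(\Omega)=N$.

\begin{thm}[Hersch--Protter inequality for large orders]\label{thm:fixed}
Let $\Omega\subset\R^N$ be a nonempty bounded open convex set, $r=r_\Omega$, and $d=d(\Omega)$. There is $s_0=s_0(\Omega)$ such that \eqref{HP} holds for every $s\geq s_0$. Furthermore, there are $c,C>0$, depending only on $\Omega$, such that
\begin{equation}\label{twosided}
c\,s^{d/2}\Big(\frac{2s}{er}\Big)^{2s}\ \leq\ \lambda_s(\Omega)\ \leq\ C\,s^{N/2}\Big(\frac{2s}{er}\Big)^{2s}\qquad\text{for }s\geq1 .
\end{equation}
If $\Omega$ is a polytope, then the upper bound holds with $s^{d/2}$ in place of $s^{N/2}$.
\end{thm}

In particular, the first eigenvalue of a simplex and that of its inscribed ball stay within a constant factor of each other for all $s\geq1$. Theorem \ref{thm:fixed} also solves the asymptotic problem for convex sets. Let $\lambda_{k,s}(\Omega)$ be the $k$-th Dirichlet eigenvalue of $(-\Delta)^s$ in $\Omega$.

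\begin{cor}\label{cor:asym}
Let $\Omega$, $r$, and $d$ be as in Theorem \ref{thm:fixed}. For every $k\in\N$,
\[
\lambda_{k,s}(\Omega)^{\frac1{2s}}=\frac{2s}{er}+O(\log s)\qquad\text{as }s\to\infty .
\]
If $\Omega$ is a polytope or $d=N$, then
\[
\lambda_s(\Omega)^{\frac1{2s}}=\frac{2s}{er}+\frac{d}{2er}\log s+O(1).
\]
\end{cor}

The proofs rest on the following observation. Suppose that $u$ is supported in the half-spaces $\{x\cdot\nu_j\leq 1\}$ of a balanced system. Then $|\widehat u|^2$, multiplied by an explicit radial weight, is subharmonic in a ball for the operator $-\sum_j a_j|\partial_{\nu_j}|$. This operator has order one, so it has a maximum principle whatever the value of $s$. On balls it can be compared with the half Laplacian on an interval, whose Poisson kernel is explicit \cite{Ri}.

Several ingredients are classical. The weight comes from the Phragm\'en--Lindel\"of function of a plane with two slits, see for example \cite{Ko}. Evaluating nonlocal operators on powers of $1-|x|^2$ by restriction to lines is a known technique, see \cite{Dy,RS,AJS}. The factor $2$ that we have to recover for Theorem \ref{thm:uniform} is the analogue of the one that distinguishes arcs from closed curves in Widom's theory of extremal polynomials \cite{Wi}.

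Finally, the method applies to other radial multipliers. We state the result for a sharp frequency cutoff.

\begin{thm}[Uncertainty principle]\label{thm:up}
There is a function $\omega:(0,\infty)\to[0,1]$, with $\omega(t)\to0$ as $t\to\infty$, for which the following holds. Let $N\in\N$, $\Lambda>0$, and let $\Omega\subset\R^N$ be open and convex with inradius $r\in(0,\infty)$. If $u\in L^2(\R^N)$ vanishes outside $\Omega$, then
\[
\int_{|\xi|>\Lambda}|\widehat u|^2\,d\xi\ \geq\ \big(1-\omega(r\Lambda)\big)\,4\sqrt{\pi r\Lambda}\;e^{-2r\Lambda}\,\|u\|_2^2 .
\]
If instead $\widehat u$ vanishes for $|\xi|>\Lambda$, then the same lower bound holds for $\int_{\R^N\setminus\Omega}|u|^2\,dx$.
\end{thm}

For an interval this is a theorem of Fuchs \cite{Fu}, who also showed that the expression $4\sqrt{\pi r\Lambda}\,e^{-2r\Lambda}$ is asymptotically optimal. For balls, see Slepian \cite{Sl}.

\medskip

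We emphasize what is not proved. The threshold $s_0$ in Theorem \ref{thm:fixed} depends on $\Omega$, and Theorem \ref{thm:uniform} gives $\Theta_s\to1$ rather than $\Theta_s=1$. Thus, for a given $s>1$, we obtain \eqref{HP} for all convex sets only up to an absolute constant.

Section \ref{sec:prelim} contains the geometric reduction, the facts we need about the anisotropic half Laplacian, and the upper bounds. In Section \ref{sec:freq} we derive the problem in frequency space and prove Theorem \ref{thm:fixed} and Corollary \ref{cor:asym}. Theorems \ref{thm:uniform} and \ref{thm:up} are proved in Section \ref{sec:sharp}, with the help of an oscillatory integral estimate given in the appendix.

\subsection{Notations}

We write $B_R:=B_R(0)$, $B:=B_1$, and $t_+:=\max\{t,0\}$. The norm of $L^p(\R^N)$ is $\|\cdot\|_p$. For $\zeta,\zeta'\in\CC^N$ we use the bilinear product $\zeta\cdot\zeta'=\sum_k\zeta_k\zeta_k'$, and
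\[
\widehat u(\zeta):=(2\pi)^{-N/2}\int_{\R^N}e^{-i\zeta\cdot x}u(x)\,dx,\qquad E_s(u):=\int_{\R^N}|\xi|^{2s}|\widehat u|^2\,d\xi .
\]
We denote by $\cH^s_0(\Omega)$ the closure of $C_c^\infty(\Omega)$ in $H^s(\R^N)$. If $\Omega$ is bounded and convex, dilation and mollification show that it consists of all $u\in H^s(\R^N)$ vanishing outside $\Omega$. The numbers $\lambda_{k,s}(\Omega)$ are the min-max values of $E_s(u)/\|u\|_2^2$ on this space. They are invariant under rigid motions and satisfy $\lambda_{k,s}(t\Omega)=t^{-2s}\lambda_{k,s}(\Omega)$. We therefore take $r_\Omega=1$ in all proofs.

Given a unit vector $\nu$ and a balanced system $(a_j,\nu_j)$, set
\[
\cL_\nu g(\xi):=\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{g(\xi+t\nu)-g(\xi)}{t^2}\,dt,\qquad \cL:=\sum_ja_j\cL_{\nu_j}.
\]
These are defined at $\xi$ if $g$ is bounded and of class $C^2$ near $\xi$. The symbol of $\cL_\nu$ is $-|x\cdot\nu|$, and the associated energies are
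\[
[g]_\nu^2:=\frac1{2\pi}\int_{\R^N}\int_\R\frac{|g(\xi+t\nu)-g(\xi)|^2}{t^2}\,dt\,d\xi=\int_{\R^N}|x\cdot\nu|\,|\widehat g(x)|^2\,dx,\qquad \cE(g):=\sum_ja_j[g]_{\nu_j}^2 .
\]
We call $u\in C_c^\infty(\R^N)$ \emph{admissible} for the system if $x\cdot\nu_j\leq1$ on the support of $u$ for every $j$.

\section{Preliminary results}\label{sec:prelim}

\subsection{Balanced systems of normals}

The next lemma is a standard fact of convex geometry.

\begin{lemma}\label{lem:geo}
Let $\Omega$ be a bounded open convex set with $r_\Omega=1$ and $B\subset\Omega$. Then $\Sigma:=\partial B\cap\partial\Omega$ contains a balanced system, and every $u\in C_c^\infty(\Omega)$ is admissible for every balanced system in $\Sigma$.
\end{lemma}

\begin{proof}
A hyperplane supporting $\Omega$ at $\nu\in\Sigma$ also supports $B$, so $x\cdot\nu\leq1$ on $\Omega$. Suppose that $0$ is not in the convex hull of the compact set $\Sigma$. Then there is a vector $v$ with $v\cdot x<0$ in a neighborhood of $\Sigma$. For small $\varepsilon>0$ it follows that $|x-\varepsilon v|>1$ on all of $\partial\Omega$, which contradicts $r_\Omega=1$.
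\end{proof}

Now let $\Omega$ be any open convex set with $r_\Omega=1$. The support of $u\in C_c^\infty(\Omega)$ lies in a bounded open convex subset, whose inradius is at most $1$. Hence a translate of $u$ is admissible for some balanced system.

\subsection{An anisotropic half Laplacian on balls}

Let $\alpha>0$. The Poisson extension of $(\alpha^2-t^2)_+^{1/2}$ to the upper half-plane is $\Re\sqrt{\alpha^2-z^2}-\Im z$. Its vertical derivative on the real line is the integrable function equal to $-1$ for $|t|<\alpha$ and to $|t|(t^2-\alpha^2)^{-1/2}-1$ for $|t|>\alpha$. We apply this on each line parallel to $\nu$ to the function $\delta_R(\xi):=(R^2-|\xi|^2)_+^{1/2}$, and obtain
\begin{equation}\label{Ldelta}
\cL_\nu\delta_R(\xi)=
\begin{cases}
-1&\text{if }|\xi|<R,\\[2pt]
\Big(\dfrac{|\xi\cdot\nu|}{\sqrt{|\xi|^2-R^2}}-1\Big)_+&\text{if }|\xi|>R .
\end{cases}
\end{equation}
This holds pointwise and in the sense of distributions. The right-hand side is in $L^1(\R^N)$, so
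\begin{equation}\label{ibp}
\int_{\R^N}\delta_R\,\cL_\nu g\,d\xi=\int_{\R^N}g\,\cL_\nu\delta_R\,d\xi
\end{equation}
whenever $g\in C^2(\R^N)$ and its derivatives up to order two decay rapidly.

We build a barrier by superposing the functions $\delta_R$. For $W,\kappa>0$ let $f(t):=e^{-\kappa t^2}$ and
\begin{equation}\label{m:def}
m(R):=\frac2\pi\int_0^{\pi/2}f(R\sin\phi)\,d\phi=\frac1\pi\int_{-R}^R\frac{f(t)}{\sqrt{R^2-t^2}}\,dt .
\end{equation}
Then $m$ is an even entire function, positive and decreasing on $[0,\infty)$. Let $\mu$ be the positive measure on $(0,W]$ with density $-m'$ and an additional atom of mass $m(W)$ at $W$, so that $\mu([R,W])=m(R)$. Define
\begin{equation}\label{V:def}
V(\xi):=\int\delta_R(\xi)\,d\mu(R)=\int_0^{\delta_W(\xi)}m\big(\sqrt{|\xi|^2+y^2}\big)\,dy .
\end{equation}
Thus $V$ is the product of $\delta_W$ and a smooth function, $0\leq V\leq V(0)=\int_0^Wm$, and \eqref{ibp} holds with $V$ in place of $\delta_R$. For $|\xi|>W$ put
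\begin{equation}\label{P:def}
\beta(\xi):=\sqrt{|\xi|^2-W^2},\qquad P(\xi):=\frac{W^2m(W)}{|\xi|\,\beta(\xi)},\qquad p_\pm(\xi):=\sum_j\frac{a_j}\pi\int_{\pm t>0}\frac{V(\xi-t\nu_j)}{t^2}\,dt .
\end{equation}

\begin{lemma}\label{lem:barrier}
For every balanced system we have $\cL V(\xi)\leq-f(|\xi|)$ if $|\xi|<W$. If $|\xi|>W$, then
\[
\cL V(\xi)=p_+(\xi)+p_-(\xi)\qquad\text{and}\qquad p_\pm(\xi)\leq\tfrac12P(\xi).
\]
\end{lemma}

\begin{proof}
Let $\rho=|\xi|$. If $\rho<W$, then \eqref{Ldelta} and $|\xi\cdot\nu_j|\leq\rho$ give
\[
\cL V(\xi)\leq-m(0)-\int_0^\rho\frac{\rho\,m'(R)}{\sqrt{\rho^2-R^2}}\,dR=-f(\rho).
\]
The last equality is Schl\"omilch's inversion of \eqref{m:def}. For the monomials $t^{2k}$ it is Wallis' identity $2k\int_0^{\pi/2}\sin^{2k}\cdot\int_0^{\pi/2}\sin^{2k-1}=\frac\pi2$, and for $f$ it follows by summing the power series.

Let $\rho>W$. The identity $\cL V=p_++p_-$ is clear. If $\xi-t\nu_j\in B_W$, then $t$ and $\xi\cdot\nu_j$ have the same sign. Hence, by \eqref{Ldelta},
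\[
p_\pm(\xi)=\sum_ja_j\,k\Big(\pm\frac{\xi\cdot\nu_j}{\rho}\Big),\qquad\text{where}\quad k(y):=\int\Big(\frac{\rho y}{\sqrt{\rho^2-R^2}}-1\Big)_+d\mu(R).
\]
The function $k$ is convex and $k(-1)=0$, so $k(y)\leq\frac{1+y}2k(1)$ on $[-1,1]$. Since $\sum a_j\nu_j=0$, this gives $p_\pm\leq\frac12k(1)$. By Fubini's theorem and \eqref{m:def},
\[
k(1)=\int_0^W\frac{\rho R\,m(R)}{(\rho^2-R^2)^{3/2}}\,dR=\frac{\rho}{\pi\beta}\int_{-W}^W\frac{\sqrt{W^2-t^2}}{\rho^2-t^2}\,f(t)\,dt .
\]
This is the integral of $f$ against Riesz's Poisson kernel of $(-W,W)$. Finally, $\rho^2/(\rho^2-t^2)\leq W^2/(W^2-t^2)$ yields $k(1)\leq P(\xi)$.
\end{proof}

If the system spans the whole space, we also have a pointwise bound in terms of the exterior values.

\begin{lemma}\label{lem:mp}
Suppose that the $\nu_j$ span $\R^N$, and let $q:=N+1$. Let $g,Y\geq0$ be bounded continuous functions on $\R^N$ with $Y\in L^q(\R^N)$ and
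\[
g(\xi)\leq\min\{1,(|\xi|-1)^2\}\,Y(\xi)\qquad\text{for }|\xi|\geq1 .
\]
Assume that, in $B\cap\{g>0\}$, the function $g$ is of class $C^2$ and $\cL g\geq0$. Then $\sup_Bg\leq C\|Y\|_q$, where $C$ depends only on the system.
\end{lemma}

\begin{proof}
Let $g_0:=g$ in $B$ and $g_0:=0$ elsewhere. Then $g_0$ is continuous, and in $\{g_0>0\}$
\[
-\cL g_0(\xi)\leq\cL(g-g_0)(\xi)\leq F(\xi):=\sum_j\frac{a_j}\pi\int_\R Y(\xi+t\nu_j)\min\{1,t^{-2}\}\,dt .
\]
The function $F$ is continuous and $\|F\|_q\leq\frac4\pi\|Y\|_q$. Given $\varepsilon>0$, choose a nonnegative $F_1\in C_c^\infty(\R^N)$ with $F_1\geq F$ on $B$ and $\|F_1\|_q\leq\|F\|_q+\varepsilon$.

The semigroup $T_\tau=e^{\tau\cL}$ is a composition of one-dimensional Poisson semigroups, so it is a convolution with a probability measure. Its symbol is $\exp(-\tau\sum a_j|x\cdot\nu_j|)\leq e^{-c\tau|x|}$. Hence the measure has a density bounded by $C\tau^{-N}$, and $\|T_\tau F_1\|_\infty\leq C\tau^{-N/q}\|F_1\|_q$. Set
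\[
\Psi:=\int_0^1T_\tau F_1\,d\tau+\|T_1F_1\|_\infty\,\delta_1 .
\]
Then $0\leq\Psi\leq C\|F_1\|_q$. By \eqref{Ldelta}, we have $-\cL\Psi=F_1-T_1F_1+\|T_1F_1\|_\infty\geq F$ in $B$. Thus $\cL(g_0-\Psi)\geq0$ in $\{g_0>0\}$. A positive maximum of $g_0-\Psi$ would lie in this set, and $\cL(g_0-\Psi)$ would be negative there. Therefore $g_0\leq\Psi$, and we let $\varepsilon\to0$.
\end{proof}

\subsection{Upper bounds}

For every $s>0$, the function $U_s(x):=(1-|x|^2)_+^s$ belongs to $\cH_0^s(B)$ and is a weak solution of
\[
(-\Delta)^sU_s=\frac{4^s\,\Gamma(1+s)\,\Gamma(\frac N2+s)}{\Gamma(\frac N2)}\qquad\text{in }B,
\]
see \cite{Dy} for $s<1$ and \cite{AJS} for all $s$. Since $\int U_s=\pi^{N/2}\Gamma(s+1)/\Gamma(s+1+\frac N2)$, Stirling's formula gives
\begin{equation}\label{ball}
Q_{N,s}:=\frac{E_s(U_s)}{\|U_s\|_2^2}\sim\frac{2\pi}{\Gamma(\frac N2)}\,(2s)^{N/2}\Big(\frac{2s}e\Big)^{2s}\qquad\text{as }s\to\infty .
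\end{equation}
Note that $Q_{N,s}$ is bounded for bounded $s$, that $\lambda_s(I)\leq Q_{1,s}$, and that $Q_{1,s}$ is asymptotic to the right-hand side of \eqref{interval}.

\begin{lemma}\label{lem:upper}
Let $s\geq1$. The following bounds hold with constants independent of $s$.
\begin{itemize}
\item[(i)] If $\Omega$ is an ellipsoid with $d\geq1$ semiaxes equal to $1$ and $N-d$ semiaxes equal to $L>1$, then $\lambda_s(\Omega)\leq Cs^{d/2}(2s/e)^{2s}$.
\item[(ii)] For $k\in\N$ we have $\lambda_{k,s}(B)\leq Cs^{2k+N/2}(2s/e)^{2s}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $x=(x',x'')\in\R^d\times\R^{N-d}$. Since $\widehat U_s$ is radial, the Rayleigh quotient of $U_s(x',x''/L)$ equals $Q_{N,s}$ times the mean of $(1-(1-L^{-2})|\vartheta''|^2)^s$ over $\vartheta\in\partial B$. This mean is at most $Cs^{-(N-d)/2}$.

(ii) Let $U=U_{s+k}$ and $u=\sum_{l<k}c_ls^{-l/2}\partial_1^lU$ with $\sum|c_l|^2=1$. Then $u\in\cH_0^s(B)$ and $E_s(u)\leq C(1+Q_{N,s+k})\|U\|_2^2$. By dominated convergence, $U(\cdot/\sqrt s)\to e^{-|\cdot|^2}$ in $H^k(\R^N)$. The derivatives of the Gaussian are linearly independent, so $\|u\|_2\geq c\|U\|_2$ for large $s$. The claim follows from the min-max principle and \eqref{ball}. For bounded $s$ it is clear.
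\end{proof}

\section{A Dirichlet problem in frequency space}\label{sec:freq}

Fix a balanced system, an admissible function $u$, and $W>0$. Let $H$ be holomorphic in $\{\Re b>0\}$, continuous and of polynomial growth in $\{\Re b\geq0\}$, and real on $(0,\infty)$. For $\zeta\in\CC^N$ with $\zeta\cdot\zeta\notin[W^2,\infty)$, define
\begin{equation}\label{Z:def}
b(\zeta):=\sqrt{W^2-\zeta\cdot\zeta},\qquad Z(\zeta):=\widehat u(\zeta)\,e^{-b(\zeta)}H(b(\zeta)),
\end{equation}
where $\Re b>0$. In particular, $Z$ is holomorphic in a complex neighborhood of the real ball $B_W$. For real $\xi$ with $|\xi|\geq W$ and $\beta$ as in \eqref{P:def}, set
\[
Z_\pm(\xi):=\widehat u(\xi)\,e^{\pm i\beta}H(\mp i\beta).
\]
These two functions have the same modulus, so
\begin{equation}\label{G:def}
G:=|Z|^2\quad\text{in }B_W,\qquad G:=|Z_\pm|^2\quad\text{in }\R^N\setminus B_W
\end{equation}
defines a continuous, rapidly decaying function on $\R^N$. For $\xi\in B_W$ and $t\in\R$ we write
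\[
Z_j(\xi,t):=\begin{cases}Z(\xi+t\nu_j)&\text{if }\xi+t\nu_j\in B_W,\\ Z_\pm(\xi+t\nu_j)&\text{if }\xi+t\nu_j\notin B_W\text{ and }\pm t>0 .\end{cases}
\]

\begin{prop}\label{prop:sub}
For $\xi\in B_W$,
\begin{equation}\label{LG}
\cL G(\xi)=D(\xi):=\sum_j\frac{a_j}\pi\int_\R\frac{|Z_j(\xi,t)-Z(\xi)|^2}{t^2}\,dt .
\end{equation}
Moreover, if $\tau>0$ and $G(\xi)>0$, then $\cL(G^\tau)(\xi)\geq0$.
\end{prop}

\begin{proof}
Let $g_j(z):=Z(\xi+z\nu_j)$ for $\Im z>0$. We have
\[
b(\xi+z\nu_j)^2=\alpha^2-(z+\xi\cdot\nu_j)^2,\qquad \alpha^2:=W^2-|\xi|^2+(\xi\cdot\nu_j)^2>0,
\]
so $g_j$ is well defined. The quantity $2(\Re\sqrt X)^2=|X|+\Re X$ does not decrease when a positive number is added to $X$. Hence $\Re b(\xi+z\nu_j)\geq\Im z$. Since $u$ is admissible, $|\widehat u(\xi+z\nu_j)|\leq C_k(1+|z|)^{-k}e^{\Im z}$ for every $k$. Therefore $g_j$ is a bounded holomorphic function in the upper half-plane, and it extends holomorphically near $z=0$.

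At a real $t$ with $\xi+t\nu_j\notin B_W$, the boundary value of $b$ is $-i\operatorname{sgn}(t)\,\beta(\xi+t\nu_j)$. Thus $g_j$ is continuous up to $\R$, with boundary values $Z_j(\xi,t)$. By Cauchy's theorem,
\[
\mathrm{p.v.}\!\int_\R\frac{Z_j(\xi,t)-Z(\xi)}{t^2}\,dt=i\pi g_j'(0)=i\pi\,\nu_j\cdot\nabla Z(\xi).
\]
The sum of these integrals with the weights $a_j$ vanishes, because $\sum a_j\nu_j=0$. Now \eqref{LG} follows from
\[
G(\xi+t\nu_j)-G(\xi)=|Z_j(\xi,t)-Z(\xi)|^2+2\Re\big[\overline{Z(\xi)}\,(Z_j(\xi,t)-Z(\xi))\big].
\]

For the second claim, $|g_j|^{2\tau}$ is bounded and subharmonic, so it lies below its Poisson integral. For $y>0$ this gives
\[
\frac{|Z(\xi+iy\nu_j)|^{2\tau}-|Z(\xi)|^{2\tau}}y\leq\frac1\pi\int_\R\frac{G^\tau(\xi+t\nu_j)-G^\tau(\xi)}{t^2+y^2}\,dt .
\]
As $y\to0$, the right-hand side tends to $\cL_{\nu_j}(G^\tau)(\xi)$. The left-hand side tends to a linear function of $\nu_j$, since $|Z|^{2\tau}$ is smooth near $\xi$ in $\CC^N$. Summing with the weights $a_j$ ends the proof.
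\end{proof}

We also need an elementary bound for the weight. Let $\xi\in B_W$ and $y=1-b(\xi)/W\in[0,1]$. Since $y+\log(1-\frac y2)\geq\frac14(2y-y^2)=\frac{|\xi|^2}{4W^2}$, we have
\begin{equation}\label{weight}
e^{-2b(\xi)}\,(W+b(\xi))^{2W}\geq\Big(\frac{2W}e\Big)^{2W}e^{\frac{|\xi|^2}{2W}} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
We may assume that $r=1$, $B\subset\Omega$, and $\partial B\cap\partial\Omega$ contains a balanced system spanning $\R^d\times\{0\}$. If $u\in C_c^\infty(\Omega)$, then every slice $u(\cdot,x'')$ is admissible in $\R^d$, by Lemma \ref{lem:geo}. Since $|\xi|\geq|\xi'|$, Plancherel's theorem gives
\begin{equation}\label{slice}
E_s(u)\geq\int_{\R^{N-d}}E_s(u(\cdot,x''))\,dx''.
\end{equation}

\emph{Lower bound.} By \eqref{slice}, it suffices to consider an admissible $u$ on $\R^d$. Take
\[
W=s,\qquad q=d+1,\qquad H(b)=(W+b)^{s-2q}\,b^{2q}.
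\]
For $|\xi|\geq W$ we have $G=|\xi|^{2s}|\widehat u|^2(\beta/|\xi|)^{4q}$, and
\[
(\beta/|\xi|)^4=(1-W^2|\xi|^{-2})^2\leq4\min\{1,(|\xi|/W-1)^2\}.
\]
By Proposition \ref{prop:sub}, Lemma \ref{lem:mp} applies to $g(\xi)=G(W\xi)^{1/q}$ and $Y(\xi)=4(|W\xi|^{2s}|\widehat u(W\xi)|^2)^{1/q}$. It gives
\[
\sup_{B_W}G\leq Cs^{-d}E_s(u).
\]
If $|\xi|\leq\frac9{10}s$, then $b/(W+b)$ is bounded below, and \eqref{weight} yields
\[
|\widehat u(\xi)|^2\leq Cs^{-d}\Big(\frac e{2s}\Big)^{2s}e^{-\frac{|\xi|^2}{2s}}E_s(u).
\]
We integrate this bound and estimate the remaining frequencies trivially:
\[
\|u\|_2^2\leq\Big[Cs^{-d/2}\Big(\frac e{2s}\Big)^{2s}+\Big(\frac{10}{9s}\Big)^{2s}\Big]E_s(u).
\]
Since $\frac{10}9<\frac e2$, the lower bound in \eqref{twosided} follows.

\emph{Inequality \eqref{HP}.} If $d=1$, the slices in \eqref{slice} are supported in $I$, so \eqref{HP} holds for all $s$. If $d\geq2$, the lower bound and \eqref{ball} give $\lambda_s(\Omega)/\lambda_s(I)\geq c\,s^{(d-1)/2}$, which exceeds $1$ for large $s$.

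\emph{Upper bounds.} The upper bound in \eqref{twosided} follows from $B\subset\Omega$ and \eqref{ball}. Now let $\Omega=\{x: x\cdot n_i<h_i\text{ for all }i\}$ be a polytope, with $|n_i|=1$. The centers of its inscribed unit balls form the set $M=\{x:x\cdot n_i\leq h_i-1\text{ for all }i\}$. Place the origin in the relative interior of $M$, and let $J:=\{i:h_i=1\}$.

Near the origin, $M$ coincides with the cone $\{x:x\cdot n_i\leq0\text{ for }i\in J\}$. This cone is therefore a linear subspace, namely $S^\perp$ with $S:=\operatorname{span}\{n_i:i\in J\}$. By polarity, the convex cone generated by the $n_i$, $i\in J$, is all of $S$. In particular it contains $-\sum_{i\in J}n_i$, so these contact points form a balanced system for suitable weights. Thus $1\leq\dim S\leq d$.

On the other hand, $\Omega\supset B+M$ contains an ellipsoid with semiaxes $1$ along $S$ and $L>1$ along $S^\perp$. Lemma \ref{lem:upper}(i) gives the claim.
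\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:asym}]
With $r=1$ we have $\lambda_s(\Omega)\leq\lambda_{k,s}(\Omega)\leq\lambda_{k,s}(B)$. Both expansions follow by taking roots of order $2s$ in Theorem \ref{thm:fixed} and Lemma \ref{lem:upper}(ii).
\end{proof}

\section{Sharp constants}\label{sec:sharp}

We now look for bounds that do not depend on the balanced system. Testing $\cL G\geq0$ against the barrier $V$ would give one half of the sharp constant. The missing factor comes from the term $D$ in \eqref{LG}: an exterior point can be reached with either of the values $Z_+$ and $Z_-$, and their phases rotate in opposite directions.

Fix $\gamma\in(0,\frac12]$, let $0\leq\sigma\leq W-\frac12$, and choose
\begin{equation}\label{H:def}
H(b):=(W+b)^{\sigma+\frac12}\,b^{\frac12}\,h\Big(\frac bW\Big)^2,\qquad h(z):=\frac{z}{(z+\gamma)(1+\gamma z)} .
\end{equation}
For $y>0$ we have $|h(iy)|\leq1$, and $|h(iy)|^4\leq\frac14$ if $y\notin(\gamma,1/\gamma)$. The function $G$ in \eqref{G:def} is $|\widehat u|^2$ times a radial weight which vanishes like $||\xi|-W|^{5/2}$ at $\partial B_W$. Hence $G\in C^2(\R^N)$, with rapidly decaying derivatives.

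\begin{prop}\label{prop:main}
For every $\gamma\in(0,\frac12]$ there is a function $\varepsilon_\gamma$, with $\varepsilon_\gamma(W)\to0$ as $W\to\infty$, for which the following holds. Let $N\in\N$, $W\geq2$, $0\leq\sigma\leq W-\frac12$, and $\frac1{4W}\leq\kappa\leq\frac1W$. If $u$ is admissible for some balanced system in $\R^N$, then
\[
\int_{B_W}e^{-\kappa|\xi|^2}G\,d\xi\leq\big(1+\varepsilon_\gamma(W)\big)\frac{W}{2\sqrt{\pi\kappa}}\int_{|\xi|>W}|\xi|^{2\sigma}|\widehat u|^2\,d\xi .
\]
\end{prop}

\begin{proof}
We use $f$, $m$, $V$, $P$, and $p_\pm$ from \eqref{m:def}--\eqref{P:def}. All constants depend only on $\gamma$. The value $m(R)$ depends only on $\sqrt\kappa R$, and $m(R)\sim(\sqrt{\pi\kappa}\,R)^{-1}$ as $\sqrt\kappa R\to\infty$. Hence, uniformly in $\kappa$,
\begin{equation}\label{m:asym}
W^2m(W)\sim\frac W{\sqrt{\pi\kappa}}\quad\text{as }W\to\infty,\qquad\text{and}\qquad\frac{V(0)}{Wm(W)}\leq C\log W .
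\end{equation}
By \eqref{H:def},
\begin{equation}\label{GP}
GP=W^2m(W)\,|h(i\beta/W)|^4\,|\xi|^{2\sigma}|\widehat u|^2\qquad\text{for }|\xi|>W .
\end{equation}

\emph{Step 1: testing with the barrier.} By \eqref{LG}, \eqref{ibp}, and Lemma \ref{lem:barrier},
\begin{equation}\label{balance}
\int_{B_W}VD\,d\xi+\int_{B_W}G\,(-\cL V)\,d\xi=\int_{|\xi|>W}G\,(p_++p_-)\,d\xi\leq\int_{|\xi|>W}GP\,d\xi,
\end{equation}
and $-\cL V\geq f>0$ in $B_W$. Fix $\chi_0\in C_c^\infty((\frac\gamma2,\frac2\gamma))$ with $0\leq\chi_0\leq1$ and $\chi_0=1$ on $[\gamma,\frac1\gamma]$. Let $\chi:=\chi_0(\beta/W)$ outside $B_W$ and $\chi:=0$ in $B_W$. The support of $\chi$ has distance at least $\eta W$ from $B_W$, where $\eta:=\sqrt{1+\gamma^2/4}-1$. Let $w:=VZ$ in $B_W$ and $w:=0$ elsewhere, and define on $\R^N$
\[
c_{j,\pm}(\xi):=\frac1\pi\int_{\pm t>\eta W}\frac{w(\xi-t\nu_j)}{t^2}\,dt,\qquad c_\pm:=\sum_ja_jc_{j,\pm}.
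\]
In the integral $\int VD$ we insert the factor $\chi(\xi+t\nu_j)\leq1$ and take $\xi+t\nu_j$ as the new variable. This gives
\begin{align*}
\int_{B_W}VD\,d\xi&\geq\int\chi(\xi)\sum_\p\sum_j\frac{a_j}\pi\int_{\pm t>0}\frac{V(\xi-t\nu_j)}{t^2}\,|Z_\pm(\xi)-Z(\xi-t\nu_j)|^2\,dt\,d\xi\\
&\geq\int\chi\sum_\pm\Big(p_\pm G-2\Re(Z_\pm\overline{c_\pm})+\frac2P|c_\pm|^2\Big)\,d\xi .
\end{align*}
For the last term we used the Cauchy--Schwarz inequality and $p_\pm\leq P/2$.

Write $Z_\pm=Ye^{\pm i\theta}$, where $Y:=\widehat u\,|H(i\beta)|$ and
\[
\theta:=\theta_0+\theta_1,\qquad\theta_0:=\beta-\big(\sigma+\tfrac12\big)\arctan\frac\beta W,\qquad\theta_1:=-\frac\pi4+2\arg h\Big(-\frac{i\beta}W\Big).
\]
Since $|Y|^2=G$, Young's inequality gives
\[
2\Re\big(Z_+\overline{c_+}+Z_-\overline{c_-}\big)\leq\frac P2G+\frac2P\Big(|c_+|^2+|c_-|^2+2\Re\big(e^{2i\theta}\,\overline{c_+}\,c_-\big)\Big).
\]
Combining the last two inequalities with the identity in \eqref{balance}, we obtain
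\begin{equation}\label{step1}
\int_{B_W}fG\,d\xi\leq\int_{|\xi|>W}\Big(1-\frac\chi2\Big)GP\,d\xi+|X|,\qquad X:=\int\frac{4\chi}P\,e^{2i\theta}\,\overline{c_+}\,c_-\,d\xi .
\end{equation}

\emph{Step 2: the energy of $w$.} Let a prime denote evaluation at a second point. Then
\[
|w-w'|^2=VV'|Z-Z'|^2+(V-V')(VG-V'G'),
\]
where the first term on the right is zero unless both points are in $B_W$. We have $VG\in C^2_c(\R^N)$, so \eqref{ibp} and \eqref{balance} give
\begin{equation}\label{energy}
\cE(w)\leq\frac{V(0)}2\int_{B_W}VD\,d\xi+\int_{B_W}VG\,(-\cL V)\,d\xi\leq V(0)\int_{|\xi|>W}GP\,d\xi .
\end{equation}
Keeping only $|t|>2W$ in the definition of $\cE(w)$, we also find
\begin{equation}\label{poincare}
\|w\|_2^2\leq\pi W\cE(w).
\end{equation}

\emph{Step 3: the oscillatory term.} If $\chi(\xi)\,c_{j,-}(\xi)\neq0$, then the line $\xi+\R\nu_j$ meets $B_W$, and so $|\xi\cdot\nu_j|>\beta\geq\gamma W/2$. Fix $\chi_1\in C^\infty(\R)$ with $\chi_1(y)=0$ for $|y|\leq\gamma/4$ and $\chi_1(y)=1$ for $|y|\geq\gamma/2$. Then
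\[
X=\frac1{m(W)}\sum_ja_j\int A_j\,e^{2i\theta_0}\,\overline{c_+}\,c_{j,-}\,d\xi,\qquad A_j:=4\chi\,\frac{|\xi|\beta}{W^2}\,e^{2i\theta_1}\chi_1\Big(\frac{\xi\cdot\nu_j}W\Big).
\]
The amplitude $A_j$ is a fixed smooth function of $|\xi|/W$ and $\xi\cdot\nu_j/W$. Thus $|A_j|\leq C$ and $|\partial_{\nu_j}A_j|\leq C/W$. Since $\sigma+\frac12\leq W$, on the support of $A_j$ we have
\[
|\partial_{\nu_j}\theta_0|=\Big(1-\frac{(\sigma+\frac12)W}{|\xi|^2}\Big)\frac{|\xi\cdot\nu_j|}\beta\geq\frac{\beta\,|\xi\cdot\nu_j|}{|\xi|^2}\geq c\qquad\text{and}\qquad|\partial_{\nu_j}^2\theta_0|\leq\frac CW .
\]
Each of $c_+$ and $c_{j,-}$ is the convolution of $w$ with a positive measure of mass $(\pi\eta W)^{-1}$. So its $L^2$-norm is at most $CW^{-1}\|w\|_2$, and its seminorm $[\,\cdot\,]_{\nu_j}$ is at most $CW^{-1}[w]_{\nu_j}$. By Lemma \ref{lem:osc}, the Cauchy--Schwarz inequality, and \eqref{poincare},
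\[
|X|\leq\frac C{W^2m(W)}\Big(\cE(w)^{1/2}\|w\|_2+\frac{\|w\|_2^2}W\Big)\leq\frac{C\,\cE(w)}{W^{3/2}m(W)} .
\]
Hence, by \eqref{energy} and \eqref{m:asym},
\[
|X|\leq C\,\frac{\log W}{\sqrt W}\int_{|\xi|>W}GP\,d\xi .
\]
We insert this and \eqref{GP} into \eqref{step1}. Since $(1-\frac\chi2)|h(i\beta/W)|^4\leq\frac12$ and $|h(i\beta/W)|\leq1$, we get
\[
\int_{B_W}fG\,d\xi\leq\Big(\frac12+C\frac{\log W}{\sqrt W}\Big)W^2m(W)\int_{|\xi|>W}|\xi|^{2\sigma}|\widehat u|^2\,d\xi .
\]
The claim now follows from \eqref{m:asym}.
\end{proof}

To apply the proposition we need to control the factor $h$ inside the ball. Let $z:=b(\xi)/W\in(0,1]$, so that $h(z)\geq z(1+\gamma)^{-2}$. The function $y\mapsto\frac{\gamma W}2y+3\log(1-y)$ is concave and vanishes at $y=0$. It is positive at $y=1-W^{-2}$ if $W\geq W_0(\gamma)$. Taking $y=|\xi|^2/W^2=1-z^2$, we conclude that
\begin{equation}\label{inside}
e^{\frac{\gamma|\xi|^2}{2W}}\,z^2\,h(z)^4\geq(1+\gamma)^{-8}\qquad\text{for }|\xi|^2\leq W^2-1,\quad W\geq W_0(\gamma).
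\end{equation}
Below we write $C_\gamma:=(1+\gamma)^8(1-\gamma)^{-1/2}$, which tends to $1$ as $\gamma\to0$.

\begin{proof}[Proof of Theorem \ref{thm:up}]
By scaling, density, and the comment after Lemma \ref{lem:geo}, we may assume that $r=1$ and that $u$ is admissible. Take
\[
W=\sqrt{\Lambda^2+1},\qquad\sigma=0,\qquad\kappa=\frac{1-\gamma}W,
\]
with $\Lambda$ large. Let $|\xi|\leq\Lambda$. From $b\leq W-\frac{|\xi|^2}{2W}$, $(W+b)b\geq2W^2z^2$, and \eqref{inside}, we get
\[
e^{-\kappa|\xi|^2}G\geq2(1+\gamma)^{-8}\,W^2e^{-2W}|\widehat u|^2 .
\]
Proposition \ref{prop:main} then gives
\[
\int_{|\xi|\leq\Lambda}|\widehat u|^2\,d\xi\leq C_\gamma\big(1+\varepsilon_\gamma(W)\big)\frac{e^{2W}}{4\sqrt{\pi W}}\int_{|\xi|>\Lambda}|\widehat u|^2\,d\xi .
\]
We add $\int_{|\xi|>\Lambda}|\widehat u|^2$ to both sides. Since $W-\Lambda\to0$ as $\Lambda\to\infty$ and $\gamma$ is arbitrary, the first claim follows.

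This claim is a bound for $\|\Pi_\Lambda\Pi_\Omega\|$, where $\Pi_\Omega$ and $\Pi_\Lambda$ are the orthogonal projections onto the functions with support in $\Omega$ and with spectrum in $B_\Lambda$. The adjoint $\Pi_\Omega\Pi_\Lambda$ has the same norm, which is the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Again, it suffices to consider admissible functions. For large $s$ take
\[
W=s+\frac12,\qquad\sigma=s,\qquad\kappa=\frac{1-\gamma}{2W}.
\]
In $B_W$ we have $G=e^{-2b}(W+b)^{2W}\,Wz\,h(z)^4\,|\widehat u|^2$. By \eqref{weight} and \eqref{inside},
\[
e^{-\kappa|\xi|^2}G\geq(1+\gamma)^{-8}\,W\Big(\frac{2W}e\Big)^{2W}|\widehat u|^2\qquad\text{for }|\xi|^2\leq W^2-1 .
\]
All other frequencies satisfy $|\xi|\geq s$. Hence, by Proposition \ref{prop:main},
\[
\|u\|_2^2\leq\bigg[C_\gamma\big(1+\varepsilon_\gamma(W)\big)\sqrt{\frac W{2\pi}}\,\Big(\frac e{2W}\Big)^{2W}+s^{-2s}\bigg]E_s(u).
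\]
Since $(2W/e)^{2W}\sim2s\,(2s/e)^{2s}$, the bracket is asymptotic to $C_\gamma(8\pi s)^{-1/2}(e/2s)^{2s}$, that is, to $C_\gamma/Q_{1,s}$ by \eqref{ball}. As $\gamma$ is arbitrary, we obtain
\[
r_\Omega^{2s}\,\lambda_s(\Omega)\geq(1-o(1))\,Q_{1,s}\qquad\text{as }s\to\infty,
\]
uniformly in $N$ and $\Omega$. Together with $\lambda_s(I)\leq Q_{1,s}$, this proves that $\Theta_s\to1$. The case $\Omega=I$ gives \eqref{interval}.

Finally, fix $\Lambda\geq1$ with $\omega(\Lambda)<1$. By Theorem \ref{thm:up}, there is an absolute constant $c>0$ such that, whenever $r_\Omega=1$, $s>0$, and $u\in C_c^\infty(\Omega)$,
\[
E_s(u)\geq\int_{|\xi|>\Lambda}|\widehat u|^2\,d\xi\geq c\|u\|_2^2 .
\]
Thus $\Theta_s\geq c/Q_{1,s}$, which is bounded below for bounded $s$. Therefore $\inf_{s>0}\Theta_s>0$.
\end{proof}

\begin{remark}
We expect that $\Theta_s=1$ for all $s>1$, but our argument has errors that vanish only in the limit. Convexity is used through Lemma \ref{lem:geo}, which provides entire half-spaces on which $u$ vanishes. We do not know whether $\lambda_s(\Omega)^{1/(2s)}\sim2s/(er_\Omega)$ for every smooth bounded domain.
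\end{remark}

\appendix

\section{An oscillatory integral with half a derivative}

The following is a variant of the nonstationary phase estimate.

\begin{lemma}\label{lem:osc}
Let $\nu$ be a unit vector, $M,W\geq1$, and $A\in C_c^\infty(\R^N)$. Let $\phi$ be real and smooth near the support of $A$, and assume that on this support
\[
|A|\leq M,\qquad|\partial_\nu A|\leq\frac MW,\qquad|\partial_\nu\phi|\geq\frac1M,\qquad|\partial_\nu^2\phi|\leq\frac MW .
\]
Then there is $C$, depending only on $M$, such that for all $g_1,g_2\in L^2(\R^N)$ with $[g_1]_\nu,[g_2]_\nu<\infty$,
\[
\Big|\int Ae^{i\phi}\,\overline{g_1}\,g_2\,d\xi\Big|\leq C\Big([g_1]_\nu\|g_2\|_2+\|g_1\|_2[g_2]_\nu+\frac{\|g_1\|_2\|g_2\|_2}W\Big).
\]
\end{lemma}

\begin{proof}
Let $g_l^0$ be obtained from $g_l$ by restricting its Fourier transform to $\{|x\cdot\nu|\leq1\}$. By Plancherel's theorem,
\[
\|g_l^0\|_2\leq\|g_l\|_2,\qquad\|g_l-g_l^0\|_2\leq[g_l]_\nu,\qquad\|\partial_\nu g_l^0\|_2\leq[g_l]_\nu .
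\]
By the first two bounds, we may replace $g_l$ with $g_l^0$ in the integral. One integration by parts gives
\[
\int Ae^{i\phi}\,\overline{g_1^0}\,g_2^0\,d\xi=i\int e^{i\phi}\,\partial_\nu\Big(\frac A{\partial_\nu\phi}\,\overline{g_1^0}\,g_2^0\Big)\,d\xi .
\]
Since $|A/\partial_\nu\phi|\leq M^2$ and $|\partial_\nu(A/\partial_\nu\phi)|\leq2M^4/W$, the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\end{document}
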